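\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{An elementary finiteness proof for the Diophantine equation $x^2+q^{2m}=2y^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine equations}
\subjclass[2020]{Primary 11D61; Secondary 11J68}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\maketitle

\section{Introduction}
Equations of the shape
$$
x^2+C=2y^n,\qquad \gcd(x,y)=1,\quad n>2,
$$
have been studied for many choices of $C.$ Cohn \cite{C} treated $C=1,$ and Pink and Tengely \cite{PT} bounded $n$ when $C$ is a given square. Tengely \cite{T2} allowed $C$ to be an even power of an unknown odd prime. He proved that $x^2+q^{2m}=2y^p$ has only finitely many solutions in which $p>3$ is prime and $y$ is not a sum of two consecutive squares. His proof combines Mignotte's lower bound for a linear form in two logarithms \cite[Theorem A.1.3]{BHV}, the computations of \cite{T1} for $q^m\leq 501,$ and Thue's theorem. Abu Muriefah, Luca, Siksek and Tengely \cite{ALST} later applied the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV} to equations of this shape, and Zhu, Le and Togb\'e \cite[Corollary 1.2]{ZLT} showed that Tengely's finite set is empty. The deduction from the primitive divisor theorem is short, but that theorem rests on the same bound of Mignotte and on the solution of many Thue equations by computer.

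In this note we prove Tengely's finiteness theorem (Theorem \ref{main}) without quoting any estimate for logarithmic forms, without primitive divisors and without machine computation. A solution gives an element of $\mathbb{Q}(i)$ very close to a $p$th root of unity. If $p$ is large, this produces a non-singular matrix over $\mathbb{Q}(i)$ which, given its denominators, is too close to a matrix of half its rank. The resulting bound for $p$ (Theorem \ref{bound}) needs only unique factorization in $\mathbb{Z}[i],$ Vandermonde's determinant and Taylor's formula. Neither small $q^m$ nor $p=q$ has to be treated separately. Thue's theorem then finishes the proof, which is complete in Section 2. Section 3 is optional: it proves the case of Thue's theorem that is used, so that this last citation can be dropped as well.

The methods have the following sources. The factorization in Lemma \ref{fac} is that of \cite{T2} in other coordinates. Lemma \ref{dist} is a weak special case of known estimates for two logarithms. Its proof is a reduced form of Schneider's method with Laurent's interpolation determinants \cite{L} (see also \cite{W}), and Lemma \ref{rank}, with its proof, is a case of Nesterenko's zero lemma from \cite{LMN}. Bounding determinants through Taylor expansions is familiar from \cite{BP} and \cite{L}. The simplification offered here is that, near a root of unity, the whole analytic part of the method can be replaced by one remark about ranks, while no heights and no optimization of parameters are needed. For recent work in the opposite direction, towards sharp constants, see \cite{Lo} and \cite{Y}. Section 3 follows the hypergeometric method of Thue and Siegel \cite{S}.

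\section{A finiteness result}
We study the equation
\begin{equation}\label{eq}
x^2+q^{2m}=2y^p
\end{equation}
in positive integers $x,y,m$ with $\gcd(x,y)=1$ and odd primes $p,q.$
\begin{thm}[Tengely]\label{main}
Equation \eqref{eq} has only finitely many solutions $(x,y,m,q,p)$ for which $p>3$ and $y$ is not a sum of two consecutive squares.
\end{thm}

Write $n=(p-1)/2$ and
$$
H_p(X,Y)=\frac{(X+iY)^p-(X-iY)^p}{2iY}=\sum_{k=0}^{n}(-1)^k\binom{p}{2k+1}X^{p-1-2k}Y^{2k}.
$$
\begin{lem}\label{fac}
For every solution as in Theorem \ref{main} there is an $\alpha=a+bi\in\mathbb{Z}[i]$ such that
\begin{equation}\label{alpha}
\alpha^p=2^n(x+q^mi),\qquad |\alpha|^2=2y\geq 10,\qquad |H_p(a,b)|\in\{2^n,2^np\}.
\end{equation}
The number $\xi=\alpha/\overline{\alpha}$ is not a root of unity, $y\xi\in\mathbb{Z}[i],$ and
\begin{equation}\label{close}
\xi=\zeta e^{i\varphi}\quad\mbox{with}\quad \zeta^p=1,\quad \varphi\in\mathbb{R},\quad 0<|\varphi|\leq\pi y^{-n}.
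\end{equation}
\end{lem}
\begin{proof}
Reducing \eqref{eq} modulo 4 shows that $x$ and $y$ are odd. Also $q\nmid y,$ since $\gcd(x,y)=1.$ The Gaussian integer $(x+q^mi)/(1+i)$ has norm $y^p.$ It is coprime to its conjugate, because a common prime divisor would divide both $2x$ and $y.$ Every unit of $\mathbb{Z}[i]$ is a $p$th power, so this Gaussian integer is a $p$th power, and so is $2^n(1+i)=i^{-n}(1+i)^p.$ Their product is $2^n(x+q^mi)=\alpha^p,$ say. Taking norms gives $a^2+b^2=2y,$ hence $a$ and $b$ are odd. Taking imaginary parts gives
$$
b\,H_p(a,b)=2^nq^m.
$$
If $b=\pm1,$ then $y=\left(\frac{|a|-1}{2}\right)^2+\left(\frac{|a|+1}{2}\right)^2,$ contrary to the hypothesis. Hence $q\mid b,$ $q\nmid a$ and $2y\geq10.$ Now $|H_p(a,b)|$ is $2^n$ times a power of $q,$ and $H_p(a,b)\equiv pa^{p-1}\pmod{q^2}.$ This power of $q$ is therefore 1 or $p,$ which proves \eqref{alpha}.

The number $y\xi=\frac{a^2-b^2}{2}+abi$ is a Gaussian integer with non-zero real and imaginary parts. So $\xi$ is none of $\pm1,\pm i,$ the roots of unity of $\mathbb{Q}(i).$ Finally, write $\xi^p=e^{ip\varphi}$ with $0<|p\varphi|\leq\pi.$ Then
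$$
\frac{2}{\pi}|p\varphi|\leq|\xi^p-1|=\frac{2|b|\,|H_p(a,b)|}{|\alpha|^p}\leq\frac{2\cdot2^np}{(2y)^n}=2py^{-n},
$$
and \eqref{close} holds with $\zeta=\xi e^{-i\varphi}.$
\end{proof}

The approximation \eqref{close} is too good to hold for large $p.$
\begin{thm}\label{bound}
Every solution as in Theorem \ref{main} has $p<10^{10}.$
\end{thm}
\begin{rem}
The bound in \cite{T2} is $p\leq3803,$ and a small value matters for the computations made there. For Theorem \ref{main} any bound suffices, so our constants are chosen to be easy to check.
\end{rem}
Two lemmas are needed. The first supplies a non-zero determinant. We write $\mathcal{B}+\mathcal{B}$ for the set of all sums of two elements of $\mathcal{B}.$
\begin{lem}\label{rank}
Let $K,L$ be positive integers, and let $\xi$ be a non-zero complex number which is not a root of unity. Let $\mathcal{B}\subset\mathbb{Z}^2$ be a finite set whose first coordinates take at least $KL$ values and whose second coordinates include $0,1,\ldots,L-1.$ Then the matrix with entries
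$$
\binom{w}{k}\xi^{ls},
$$
whose rows are indexed by $(w,s)\in\mathcal{B}+\mathcal{B}$ and whose columns are indexed by $(k,l)$ with $0\leq k<K,$ $0\leq l<L,$ has rank $KL.$
\end{lem}
\begin{proof}
A non-trivial relation between the columns gives a non-empty set $I\subset\{0,\ldots,L-1\}$ and non-zero polynomials $P_l$ $(l\in I)$ of degree less than $K$ such that
\begin{equation}\label{rel}
\sum_{l\in I}P_l(w)\xi^{ls}=0\quad\mbox{for all }(w,s)\in\mathcal{B}+\mathcal{B}.
\end{equation}
Choose points $(w_t,t)\in\mathcal{B}$ for $0\leq t<|I|$ and put
$$
D(X)=\det\left(P_l(X+w_t)\,\xi^{lt}\right)_{0\leq t<|I|,\ l\in I}.
$$
This polynomial has degree at most $d=\sum_{l\in I}\deg P_l<KL.$ Its coefficient of $X^d$ is the product of the leading coefficients of the $P_l$ and the Vandermonde determinant of the distinct numbers $\xi^l.$ Hence $D\neq0.$ Now let $(w,s)\in\mathcal{B}.$ By \eqref{rel} at the points $(w+w_t,s+t),$ the matrix defining $D(w)$ annihilates the non-zero vector $(\xi^{ls})_{l\in I},$ so $D(w)=0.$ Thus $D$ has at least $KL$ roots, a contradiction.
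\end{proof}

\begin{lem}\label{dist}
Let $y\geq3$ be an integer. Suppose that $|\xi|=1,$ that $y\xi\in\mathbb{Z}[i],$ and that $\xi$ is not a root of unity. If $p>10^6$ is prime and $\zeta^p=1,$ then
$$
\log|\xi-\zeta|>-8\cdot10^6(\log p)^2\log y.
$$
\end{lem}
\begin{proof}
Since $|\xi-1|\geq1/y,$ we may assume that $\zeta=e^{2\pi ij/p}$ with $p\nmid j.$ Put
\begin{gather*}
L=\lceil20\log p\rceil,\qquad R=\lceil40L\log y\rceil,\\
K=400R,\qquad S=400L,\qquad N=KL=RS,\qquad T=N/4.
\end{gather*}
From $L\leq21\log p$ and $R\leq41L\log y$ we get $S<p$ and $N<8\cdot10^6(\log p)^2\log y.$ It is therefore enough to derive a contradiction from $|\xi-\zeta|\leq e^{-N}.$

The set
$$
\mathcal{B}=\{(w,s)\in\mathbb{Z}^2:\ 0\leq w<pR,\ \ 0\leq s<S,\ \ w\equiv js\ (\mathrm{mod}\ p)\}
$$
has $R$ points for each $s.$ Their first coordinates are $N$ distinct integers, because $S<p$ and $p\nmid j.$ So the matrix of Lemma \ref{rank} has a non-singular $N\times N$ submatrix $M.$ Each of its rows $(w,s)$ satisfies $0\leq w<2pR,$ $0\leq s<2S$ and $w\equiv js\pmod p.$ In particular $y^{2LS}M$ has entries in $\mathbb{Z}[i],$ whence
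\begin{equation}\label{low}
|\det M|\geq y^{-2LSN}.
\end{equation}

Next we approximate $M$ by a matrix of small rank. The congruence for $w$ gives $\zeta^{ls}=e^{i\theta},$ where $\theta=2\pi lw/p$ and $0\leq\theta\leq4\pi LR=\pi T/25.$ Let $M_0$ be the matrix obtained from $M$ on replacing each $\xi^{ls}$ by $\sum_{t<T}(i\theta)^t/t!.$ Every column of $M_0$ lists the values of a polynomial in $w$ alone, of degree less than $K+T.$ Hence
$$
\operatorname{rank}M_0\leq K+T\leq N/2.
$$
We have $|\xi^{ls}-\zeta^{ls}|\leq2LS|\xi-\zeta|\leq Ne^{-N}\leq e^{-T},$ and by Taylor's formula
$$
\Bigl|e^{i\theta}-\sum_{t<T}\frac{(i\theta)^t}{t!}\Bigr|\leq\frac{\theta^T}{T!}\leq\left(\frac{e\pi}{25}\right)^T\leq e^{-T}.
$$
Moreover $w<pK/e,$ so that $\binom{w}{k}\leq(p/e)^kK^k/k!\leq p^K.$ Thus the entries of $M_0$ have absolute value at most $2p^K,$ and those of $M-M_0$ at most $2p^Ke^{-T}.$

By linearity in the columns, $\det M$ is a sum of $2^N$ determinants in which each column comes from $M_0$ or from $M-M_0.$ Those with more than $N/2$ columns from $M_0$ vanish. Therefore
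\begin{equation}\label{up}
|\det M|\leq2^NN!\,(2p^K)^Ne^{-TN/2}\leq\left(4Np^Ke^{-N/8}\right)^N.
\end{equation}
Comparing \eqref{low} with \eqref{up} we find
$$
\frac N8\leq\log(4N)+K\log p+2LS\log y\leq\log(4N)+\frac{N}{20}+\frac{N}{20}.
$$
So $N\leq40\log(4N),$ which is false because $N\geq400.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $p>10^6.$ Lemma \ref{fac} gives $y\geq5$ and $|\xi-\zeta|\leq\pi y^{-n}<y^{-(p-3)/2}.$ By Lemma \ref{dist},
$$
p-3<16\cdot10^6(\log p)^2.
$$
This fails for $p\geq10^{10},$ since $(p-3)/(\log p)^2$ is increasing in that range and $\log10^{10}<24.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bound} we may fix $p\geq5.$ Thue's theorem \cite{Th} states that a binary form with integer coefficients, irreducible over $\mathbb{Q}$ and of degree at least 3, takes a given non-zero value at only finitely many points of $\mathbb{Z}^2.$ The form $H_p$ has degree $p-1\geq4,$ and it is irreducible because $H_p(1,Y)$ is an Eisenstein polynomial at $p$ of that degree. So \eqref{alpha} leaves finitely many possibilities for $\alpha.$ Each of them determines $x,$ $y$ and $q^m,$ and hence $q$ and $m.$
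\end{proof}

\section{Fixed $p$}
Here we show how to do without Thue's theorem. There are only $p$ choices for $\zeta$ in \eqref{close}, and $\pi y^{-n}=2^n\pi|\alpha|^{1-p}.$ Hence the following statement, with $c=2^n\pi,$ can take its place in the last proof.
\begin{thm}\label{fixp}
Let $p\geq5$ be prime, $\zeta^p=1$ and $c\geq1.$ Only finitely many non-zero $\alpha\in\mathbb{Z}[i]$ satisfy $\alpha/\overline{\alpha}=\zeta e^{i\varphi}$ for a real $\varphi$ with $0<|\varphi|\leq c|\alpha|^{1-p}.$
\end{thm}
The proof uses the classical Pad\'e approximants to $z^\nu,$ where $\nu=1/p$:
$$
A_r(z)=\sum_{k=0}^r\binom{r+\nu}{k}\binom{r-\nu}{r-k}z^k,\qquad
B_r(z)=\sum_{k=0}^r\binom{r-\nu}{k}\binom{r+\nu}{r-k}z^k.
$$
\begin{lem}\label{pade}
For every $r\geq1$ the following hold.
\begin{itemize}
\item[(i)] $p^{2r}A_r,\ p^{2r}B_r\in\mathbb{Z}[z],$ and $|A_r(z)|\leq4^r$ for $|z|=1.$
\item[(ii)] $|e^{i\nu\theta}B_r(e^{i\theta})-A_r(e^{i\theta})|\leq|\theta|^{2r+1}$ for real $\theta.$
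\item[(iii)] $A_rB_{r+1}-A_{r+1}B_r$ vanishes only at $z=1.$
\end{itemize}
\end{lem}
\begin{proof}
(i) The numbers $\binom{r\pm\nu}{k}$ are $\ell$-adic integers for every prime $\ell\neq p,$ and the exponent of $p$ in $p^kk!$ is at most $2k.$ So $p^{2k}\binom{r\pm\nu}{k}\in\mathbb{Z}.$ The coefficients of $A_r$ are positive, and their sum is $\binom{2r}{r}\leq4^r.$

(ii) Let $E=\{k,\,k+\nu:\ 0\leq k\leq r\}.$ Comparison of the coefficients of each $e^{i\theta u}$ shows that
$$
e^{i\nu\theta}B_r(e^{i\theta})-A_r(e^{i\theta})=\nu\prod_{k=1}^r(k^2-\nu^2)\cdot\sum_{u\in E}\frac{e^{i\theta u}}{\prod_{v\in E\setminus\{u\}}(u-v)}.
$$
The sum is a divided difference of order $2r+1$ of $u\mapsto e^{i\theta u},$ that is, an average of the $(2r+1)$st derivative divided by $(2r+1)!.$ Its absolute value is thus at most $|\theta|^{2r+1}/(2r+1)!.$ The factor in front is at most $(r!)^2\leq(2r+1)!.$

(iii) This polynomial has degree at most $2r+1,$ and by (ii) it vanishes to order at least $2r+1$ at $z=1.$ So it is a constant multiple of $(z-1)^{2r+1}.$ It does not vanish at 0, because $A_r(0)/B_r(0)=\prod_{k=1}^r\frac{k-\nu}{k+\nu}$ is strictly decreasing in $r.$
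\end{proof}

\begin{proof}[Proof of Theorem \ref{fixp}]
Suppose that there are infinitely many such numbers, and put $C=(pc)^5+16c.$ Fix one of them, $\alpha_1,$ with $h=|\alpha_1|\geq2p^4C.$ For arbitrarily large $r$ there is another, $\alpha_2,$ with $h^{2r}\leq|\alpha_2|<h^{2r+2}.$ Write $\xi_j=\alpha_j/\overline{\alpha}_j=\zeta e^{i\varphi_j}$ and $z=\xi_1^p=e^{ip\varphi_1}.$ Since $0<|p\varphi_1|<1,$ we have $z\neq1.$ By Lemma \ref{pade}(iii) there is a $t\in\{r,r+1\}$ for which
$$
\Omega=\xi_1B_t(z)-\xi_2A_t(z)=\zeta\left(e^{i\varphi_1}B_t(z)-A_t(z)\right)+(\zeta-\xi_2)A_t(z)
$$
is not zero. By parts (i) and (ii),
$$
|\Omega|\leq(pc\,h^{1-p})^{2t+1}+4^tc\,|\alpha_2|^{1-p}\leq C^rh^{-2r(p-1)}.
$$
On the other hand, $p^{2t}\,\overline{\alpha}_1^{\,pt+1}\,\overline{\alpha}_2\,\Omega$ is a non-zero Gaussian integer by part (i). Hence
$$
1\leq p^{4r}h^{p(r+1)+1}h^{2r+2}C^rh^{-2r(p-1)}=h^{p+3}\left(p^4Ch^{4-p}\right)^r\leq h^{p+3}2^{-r},
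$$
where the last step uses $p\geq5.$ This is impossible for large $r.$
\end{proof}

\end{document}
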